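\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3.1cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\C{{\mathbb C}}
\newcommand\F{{\mathbb F}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\cE{{\mathcal E}}
\newcommand\cM{{\mathcal M}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\rk}{rk}

\title{The arithmetic of matroids beyond bounded branch-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The standard obstructions to representing a minor-closed class of complex matroids over a finite field are lines, colines, spikes and swirls. All of them have branch-width at most $3$. We show that there are obstructions which cannot be detected in any bounded branch-width.

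More precisely, we construct a minor-closed class of complex-representable matroids whose members of branch-width at most $w$ are, for each $w$, representable over a single prime field. Nevertheless, no field of positive characteristic represents the whole class, and the class contains an infinite antichain. Classes of this kind can encode all polynomial systems of a given shape, with arbitrary integer coefficients. A variant contains infinitely many excluded minors for complex representability, but only finitely many of each branch-width. The matroids come from graphs on a sphere with three cone points of order $3$.
\end{abstract}

\maketitle

\section{Introduction}

A recurring surprise in matroid theory is that one finite field can do the work of the complex numbers for an entire minor-closed class. By Tutte's theorem \cite{Tutte}, a matroid without a $U_{2,4}$-minor is representable over $\F_2$. A complex-representable matroid without a $U_{2,5}$- or $U_{3,5}$-minor is representable over $\F_3$, and Whittle \cite{Whittle} determined the other fields over which a ternary matroid can be represented.

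Baker and Lorscheid explain such results by means of the \emph{foundation} $k_M^f$ of a matroid $M$, which they extract from their moduli space of matroids in \cite{BL}. A field $K$ represents $M$ if and only if there is a morphism $k_M^f\to K$, and the foundations in the two classes above are built from a finite list of pieces \cite{BL,BL2}. At the other extreme lies Mn\"ev's universality theorem \cite{Mnev}, according to which the representations of a matroid can encode arbitrary polynomial equations.

Where is the boundary between these two kinds of behaviour? Experience suggests that it is drawn by matroids of small branch-width. Long lines and their duals need large fields. Spikes and swirls are the counterexamples to Kahn's conjecture in \cite{OVW}, and they govern the theory of inequivalent representations over prime fields \cite{GW}. Spikes also form infinite antichains \cite{GGW}; see \cite{Geelen} for a survey of related problems. One is led to expect a local--global principle: if a minor-closed class behaves like a class over a finite field in each bounded branch-width, then it should do so as a whole. We do not know of a place where this is stated as a conjecture. Our main result shows that it fails.

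\begin{thmA}\label{A}
There is a minor-closed class $\cM$ of complex-representable matroids with the following properties.
\begin{enumerate}
\item For every $w$, there are infinitely many primes $p$ such that all members of $\cM$ of branch-width at most $w$ are representable over $\F_p$. In particular, these members are well-quasi-ordered by minors, and $\cM$ omits a line, a coline and a free spike.
\item For every finite set of primes, some member of $\cM$ is not representable over any field whose characteristic lies in this set.
\item The class $\cM$ contains an infinite antichain.
\end{enumerate}
\end{thmA}

Thus the foundations of the members of branch-width at most $w$ all map to one prime field, whereas no field of positive characteristic receives a morphism from the foundation of every member. The antichain comes from a universality property.

\begin{thmA}\label{B}
For every $d$, the class $\cM$ in Theorem \ref{A} can be chosen so that the following holds. Consider a system of at most $d$ polynomial equations of degree at most $d$ in $d$ variables, with arbitrary integer coefficients, that has a solution in a field $K\supset\Q(\sqrt{-3})$. Then $\cM$ contains a $K$-representable matroid $M$ such that the system has a solution in every field over which $M$ is representable.
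\end{thmA}

The same construction can be carried out in positive characteristic.

\begin{thmA}\label{C}
There is a minor-closed class $\cM'$ of representable matroids with the following properties.
\begin{enumerate}
\item For every $w$, there is a finite set of finite fields such that each member of $\cM'$ of branch-width at most $w$ is representable over one of them.
\item For every prime $p\neq3$, some member of $\cM'$ is representable only in characteristic $p$.
\item The class $\cM'$ contains infinitely many excluded minors for complex representability, but only finitely many of each branch-width.
\end{enumerate}
\end{thmA}

\subsection{Structure of the paper}

The paper has two parts. Part 1, which consists of sections \ref{sec:pillow}--\ref{sec:grids}, contains the construction and the statements about bounded branch-width. Part 2, which consists of sections \ref{sec:rigid} and \ref{sec:app}, determines the form of all representations of our matroids and deduces the three theorems.

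\subsection{Part 1: Eisenstein matroids}

We draw a fine grid on a sphere with three cone points and label its edges by affine maps of the Eisenstein integers $\Z[\omega]$. A cycle around a cone point, joined by a path to a base vertex $s$, imposes an equation $x_s=\lambda$ with $\lambda\in\Z[\omega]$. By winding the path among the cone points, we can make $\lambda$ any multiple of $3$. On the other hand, a minor in which two distant values of $\lambda$ survive must contain a large grid. A minor of bounded branch-width therefore sees only a bounded piece of the lattice $\Z[\omega]$, and this piece can be reproduced in a finite field.

\subsection{Part 2: Realization spaces and applications}

Once the grid is fine enough, every representation of an Eisenstein matroid, over any field, arises from the same affine maps. So the values $\lambda$ are forced by the matroid. They serve as the coefficients in a von Staudt construction of bounded size.

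\subsection{Relation to earlier work}

Our matroids are an affine variant of the gain graph matroids of Zaslavsky \cite{Zaslavsky}. DeVos, Funk and Pivotto \cite{DFP} use topology to build infinite antichains of biased graphs. The mechanism behind our examples is that a representation of a surface group can have infinite image although every simple loop has finite order. This idea is borrowed from Koberda and Santharoubane \cite{KS}; we need only an elementary Euclidean instance of it. Subgraphs that intersect pairwise but cannot be met by few vertices are familiar from the Escher walls in \cite{Reed}.

Two published results put Theorem \ref{C}(3) into context. Over a finite field, there are only finitely many excluded minors of each branch-width \cite{GW02}. Over an infinite field, every representable matroid is a minor of an excluded minor \cite{MNW}.

\subsection{What remains open}

The construction needs a primitive cube root of unity, and it needs characteristic zero or varying characteristics. We do not decide whether the local--global principle holds for real-representable matroids or in a fixed positive characteristic. Our classes are not claimed to omit free swirls, so we also do not decide whether omitting a line, a coline, a free spike \emph{and} a free swirl confines complex matroids to a finite field. Finally, Theorem \ref{B} is weaker than Mn\"ev's theorem, since the shape of the system is bounded and only its solvability is recorded.

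\part{Eisenstein matroids}

\section{Graphs on the triangular pillow}\label{sec:pillow}

\subsection{The group}

Let $\omega=e^{2\pi i/3}$, and let $\Gamma$ be the group of affine maps $z\mapsto\omega^jz+\beta$ with $j\in\Z$ and $\beta\in(1-\omega)\Z[\omega]$. It is generated by the two rotations
\[
 g_c(z)\ =\ c+\omega(z-c),\qquad c\in\{0,1\},
\]
because $g_1g_0^{-1}$ is the translation by $1-\omega$ and conjugation by $g_0$ multiplies translations by $\omega$. Since $3=(1-\omega)(1-\omega^2)$, the group contains the translations by $3\Z$. Every element of $\Gamma$ other than a translation is a rotation of order $3$ whose centre lies in $\Z[\omega]$.

\begin{lemma}\label{lem:unit}
If two rotations generate $\Gamma$, then their centres are at distance $1$.
\end{lemma}

\begin{proof}
Let $\lambda$ and $\lambda'$ be the centres. The maps $z\mapsto\lambda+\omega^j(z-\lambda)+\mu$ with $\mu\in(1-\omega)(\lambda'-\lambda)\Z[\omega]$ form a group that contains both rotations. This group contains the translation by $1-\omega$ only if $\lambda'-\lambda$ is a unit of $\Z[\omega]$.
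\end{proof}

\subsection{The graphs}

The \textbf{pillow} is the sphere $S$ obtained from the square $[0,1]^2$ by identifying $(a,0)$ with $(0,a)$ and $(a,1)$ with $(1,a)$ for all $a\in[0,1]$. We call the two resulting arcs \textbf{seam $0$} and \textbf{seam $1$}, respectively. The corners of the square give three points of $S$, the \textbf{punctures}. Let $\Sigma$ be their complement.

A path in $\Sigma$ with ends off the seams has a \textbf{word} in the free group on $\gamma_0$ and $\gamma_1$. Put the path in general position. Write $\gamma_0$ for each passage from the bottom side to the left side, $\gamma_1$ for each passage from the top side to the right side, and the inverses for the opposite passages, composing from right to left. The word is invariant under homotopy in $\Sigma$. Its image under $\gamma_c\mapsto g_c$ is the \textbf{holonomy} of the path. This defines a surjection $\pi_1(\Sigma)\to\Gamma$. Up to conjugation and inversion, small loops around the punctures have holonomies $g_0$, $g_1$ and $g_1g_0$, each of order $3$.

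Let $n\geq4$ be even. The horizontal and vertical lines with coordinates $\frac1n,\dots,\frac{n-1}n$ trace out a graph $G=G_n$ in $\Sigma$, with vertex set $V=\{\frac1n,\dots,\frac{n-1}n\}^2$ and edge set $E$. The edges that miss the seams form a square grid $H$. The remaining edges are the \textbf{seam edges}
\[\textstyle
 (\frac in,\frac1n)\to(\frac1n,\frac in)\qquad\text{and}\qquad(\frac in,\frac{n-1}n)\to(\frac{n-1}n,\frac in)\qquad(1\leq i\leq n-1),
\]
which cross seam $0$ and seam $1$ and have holonomy $g_0$ and $g_1$, respectively. Among them are a loop at $o_0=(\frac1n,\frac1n)$ and a loop at $o_1=(\frac{n-1}n,\frac{n-1}n)$. The \textbf{base vertex} $s=(\frac12,\frac12)$ is not incident with a seam edge.

\subsection{Holonomy of subgraphs}

For a connected subgraph $J$ of $G$ and a vertex $v$ of $J$, let $\Hol(J,v)\leq\Gamma$ be the group of holonomies of closed walks in $J$ based at $v$. We call $J$ \textbf{balanced} if this group is trivial, \textbf{pinned} if it has order $3$, and \textbf{full} if it equals $\Gamma$. These properties do not depend on $v$.

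\begin{lemma}\label{lem:top}
The following hold in $G$.
\begin{enumerate}
\item Every connected subgraph is balanced, pinned or full.
\item Any two full subgraphs have a common vertex.
\item Let $J_1,\dots,J_4$ be disjoint connected subgraphs such that, for each $i$, the other three lie in one component of $G-V(J_i)$. Then one of them is balanced.
\end{enumerate}
\end{lemma}

\begin{proof}
The faces of a connected subgraph $J$ in $S$ are open discs. Suppose that some face contains at least two punctures. Remove from $S$ a closed disc that lies in this face and contains its punctures. What is left is a disc that contains $J$ and at most one puncture. Hence $J$ is balanced or pinned, and it is balanced if the face contains all three punctures.

Suppose instead that each face contains at most one puncture. Then every loop in $\Sigma$ can be pushed out of the faces, so $\pi_1(J)\to\pi_1(\Sigma)$ is surjective and $J$ is full. This proves (1). It also shows that a connected subgraph disjoint from a full subgraph lies in a disc with at most one puncture, which proves (2).

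For (3), let $F_i$ be the face of $J_i$ that contains the other three subgraphs. For $j\neq i$, the set $S-F_i$ is connected, misses $J_j$ and meets $F_j$, so it lies in $F_j$. Thus the four sets $S-F_i$ are pairwise disjoint. One of them contains no puncture, and the corresponding $J_i$ is balanced.
\end{proof}

\subsection{Paths with prescribed words}

A path in a graph has no repeated vertices. We say that a statement holds for \textbf{sufficiently divisible} $n$ if it holds for all multiples of some positive integer.

\begin{lemma}\label{lem:path}
Let $\gamma$ be an element of the free group on $\gamma_0,\gamma_1$ and let $c\in\{0,1\}$. For sufficiently divisible $n$, the graph $G_n$ contains a path from $o_c$ to $s$ with word $\gamma$.
\end{lemma}

\begin{proof}
Let $Q\subset S$ be the image of the closed square of side $\frac14$ at the corner $(c,c)$, and let $q$ be its corner in the interior of $[0,1]^2$. The segment from $q$ to $s$ has trivial word. Choose a loop in $\Sigma-Q$ based at $s$ with word $\gamma$. There is an isotopy of $S$, supported near this loop, that drags $s$ once along it; this is point-pushing, cf.\ \cite[section 4.2]{FM}. The isotopy carries the segment to a simple arc from $q$ to $s$ that meets $Q$ only in $q$. This arc is homotopic in $\Sigma$ to the segment followed by the loop, so it has word $\gamma$.

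After a small perturbation, the arc consists of finitely many horizontal and vertical segments with rational ends, none of which runs along a seam. For sufficiently divisible $n$, it is then a path of $G_n$. Precede it by a path of $H$ from $o_c$ to $q$ inside $Q$.
\end{proof}

\section{The matroids and their rank functions}\label{sec:matroids}

\subsection{Definition}

A \textbf{marked field} is a field $K$ of characteristic different from $3$ together with a ring homomorphism $\varphi:\Z[\omega]\to K$. Note that $\varphi(\omega)\neq1$. We work with linear forms over $K$ in the variables $t$, $x_v$ (for $v\in V$) and $y_1,\dots,y_m$, and write $\gen{\,\cdot\,}$ for linear spans. Orient the edges of $H$ arbitrarily. To an edge $e$ from $u$ to $v$ with holonomy $z\mapsto\alpha z+\beta$ we attach the form
\[
 f_e\ =\ x_v-\varphi(\alpha)x_u-\varphi(\beta)t.
\]

\begin{df}
An \textbf{$m$-decoration} over $K$ is a family $\ell=(\ell_j)$ of at most $m$ linear forms in $t,x_s,y_1,\dots,y_m$. It is \textbf{standard} if its first three members are $t$, $x_s$ and $x_s-t$. The \textbf{Eisenstein matroid} $M_n(K,\ell)$ is the matroid represented by the forms $f_e$ (for $e\in E$) and $\ell_j$.

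Let $\cE_m$ be the class of all matroids isomorphic to a minor of some $M_n(K,\ell)$, where $n$, the marked field $K$ and the $m$-decoration $\ell$ are arbitrary. Let $\cE_m^0$ be the subclass obtained from fields $K$ of characteristic zero.
\end{df}

Both classes are minor-closed and increase with $m$. The members of $\cE_m^0$ are representable in characteristic zero, and hence over $\C$.

\subsection{The rank function}

Let $F\subset E$, and let $J_F$ be the component of the graph $(V,F)$ that contains $s$. Let $b(F)$ be the number of balanced components other than $J_F$. We call $F$ \textbf{centred} if $J_F$ is pinned and no component of $(V,F)$ is full. In this case, $\lambda(F)\in\Z[\omega]$ denotes the common centre of the two rotations in $\Hol(J_F,s)$. None of these notions depends on $K$. Put
\[
 W(F)\ =\ \begin{cases}
 0&\text{if no component is full and $J_F$ is balanced,}\\
 \gen{x_s-\varphi(\lambda(F))t}&\text{if $F$ is centred,}\\
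 \gen{t}&\text{if some component is full and $J_F$ is balanced,}\\
 \gen{t,x_s}&\text{otherwise.}
 \end{cases}
\]

\begin{lemma}\label{lem:rank}
For $F\subset E$ and a set $Z$ of indices of the decoration, the rank of $F\cup Z$ in $M_n(K,\ell)$ is
\[
 \rk(F\cup Z)\ =\ |V|-1-b(F)\ +\ \dim\big(W(F)+\gen{\ell_j\mid j\in Z}\big).
\]
\end{lemma}

\begin{proof}
Let $J$ be a component of $(V,F)$ and $v$ a vertex of $J$. A solution of the equations $f_e=0$ for $e\in E(J)$ is determined by the pair $(t,x_v)$. The pairs that occur are those with $x_v=\varphi(\alpha)x_v+\varphi(\beta)t$ for all maps $z\mapsto\alpha z+\beta$ in $\Hol(J,v)$. If $J$ is balanced, this is no condition. If $J$ is pinned with centre $\lambda$, it says that $x_v=\varphi(\lambda)t$. If $J$ is full, then $g_0$ and $g_1$ give $x_v=t=0$.

It follows that the span of the $f_e$ with $e\in F$ meets $U=\gen{t,x_s,y_1,\dots,y_m}$ exactly in $W(F)$. The solutions with $t=x_s=0$ form a space of dimension $b(F)$, so the image of this span modulo $U$ has dimension $|V|-1-b(F)$. Since every $\ell_j$ lies in $U$, the formula follows.
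\end{proof}

\section{Minors without large grids}\label{sec:grids}

We call a matroid \textbf{$k$-grid-free} if it has no minor isomorphic to the cycle matroid of the $k\times k$ grid. The branch-width of these cycle matroids tends to infinity with $k$, cf.\ \cite{MT,RS10}, and branch-width does not increase under minors. So for every $w$ there is a $k$ such that all matroids of branch-width at most $w$ are $k$-grid-free.

We use the grid theorem of Robertson and Seymour \cite{RS5} in the following form: there is a function $\theta$ such that every graph without a $5k\times5k$ grid minor has a tree-decomposition whose bags have at most $\theta(k)$ vertices.

\subsection{Centres stay close together}

\begin{prop}\label{prop:close}
Let $N$ be a $k$-grid-free minor of $M_n(K,\ell)$, obtained by contracting $C\subset E$, deleting $D\subset E-C$, and contracting or deleting some elements of the decoration. Put $R=8\theta(k)+3$. Then there is a $\lambda_0\in\Z[\omega]$ such that $|\lambda(F)-\lambda_0|\leq R$ for every centred set $F$ with $C\subset F\subset E-D$.
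\end{prop}

\begin{proof}
We may assume that there is at least one such $F$. Then no component of $(V,C)$ is full. Let $\overline G=(G\backslash D)/C$, whose vertices are the components of $(V,C)$. The \emph{preimage} of a subgraph of $\overline G$ is the subgraph of $G$ formed by its edges and by the corresponding components of $(V,C)$.

\emph{Step 1: the graph $\overline G$ has no $5k\times5k$ grid minor.} Suppose that it has one. Divide the first $k$ rows of the grid into five $k\times k$ blocks. The branch sets of each block induce a connected subgraph of $\overline G$; let $J_1,\dots,J_5$ be the preimages. At least four of them avoid $s$, and the grid remains connected after any one block is removed. By Lemma \ref{lem:top}(3), one of them, say $J$, is balanced and avoids $s$.

By Lemma \ref{lem:rank}, the forms $f_e$ with $e\in E(J)$ represent the cycle matroid of $J$. As $J$ is balanced, arbitrary values of the variables other than the $x_v$ with $v\in V(J)$ extend to a solution of the equations of $J$. So no nonzero form in those other variables lies in the span of $E(J)$. The contracted elements outside $E(J)$ involve only those other variables. Therefore the restriction of $N$ to $E(J)-C$ is the cycle matroid of $J/(C\cap E(J))$. This graph has a $k\times k$ grid minor, which is a contradiction.

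\emph{Step 2: a partition into parts that are not full.} Fix a tree-decomposition of $\overline G$ with bags of size at most $\theta(k)$. By Lemma \ref{lem:top}(2), the connected subgraphs of $\overline G$ with full preimage intersect pairwise. By the Helly property for subtrees of a tree, some bag $X$ meets all of them.

We define the \emph{parts} to be the components of $(V,C)$ that belong to $X$, which we call $X$-parts, and the preimages of the components of $\overline G-X$. The parts are connected, none of them is full, and their vertex sets partition $V$. An edge of $G\backslash D$ that lies in no part is called a \emph{link}. Every link has an end in an $X$-part.

\emph{Step 3: the choice of $\lambda_0$.} Let $T$ be a spanning tree of $G$ that contains a spanning tree of each part. For an edge $e$, let $\tau_e$ be the holonomy of the closed walk that runs in $T$ from $s$ to the tail of $e$, traverses $e$ and returns to $s$ in $T$. The group $\Hol(T+e,s)$ is generated by $\tau_e$, and $\Gamma$ is not cyclic. So Lemma \ref{lem:top}(1) shows that $\tau_e$ is the identity or a rotation. Let $P$ be the set of centres of these rotations. It is nonempty because $G$ is full.

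If $\tau_e$ and $\tau_{e'}$ are rotations with different centres, then $T+e+e'$ is full by Lemma \ref{lem:top}(1), so they generate $\Gamma$. By Lemma \ref{lem:unit}, distinct points of $P$ are at distance $1$. Fix $\lambda_0\in P$. A rotation of order $3$ with centre $\lambda$ moves $\lambda_0$ by the distance $\sqrt3\,|\lambda-\lambda_0|$, which is at most $\sqrt3$ if $\lambda\in P$.

\emph{Step 4: closed walks with few links.} Consider a closed walk at $s$ in $G\backslash D$ that traverses links at most $r$ times. Its holonomy is the product of the $\tau_e^{\pm1}$ along the walk. As $e$ ranges over the edges of one part, the $\tau_e$ lie in a single conjugate of the holonomy group of this part, because $T$ contains a spanning tree of the part. This group has order at most $3$. Each link-free stretch of the walk stays in one part, so it contributes the identity or a single rotation with centre in $P$. Thus the holonomy of the walk is a product of at most $2r+1$ rotations with centres in $P$. Since these are isometries, it moves $\lambda_0$ by at most $(2r+1)\sqrt3$.

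\emph{Step 5: conclusion.} Let $F$ be centred with $C\subset F\subset E-D$. Every $X$-part is contained in $J_F$ or disjoint from it. Choose a spanning tree of $J_F$ that contains a spanning tree of each $X$-part inside $J_F$. A path in this tree meets each $X$-part in at most one subpath, so it uses at most $2|X|$ links. As $J_F$ is pinned, one of the fundamental closed walks at $s$ with respect to this tree has nontrivial holonomy. This holonomy is a rotation with centre $\lambda(F)$, and the walk traverses links at most $4|X|+1$ times. Step 4 gives $|\lambda(F)-\lambda_0|\leq8|X|+3\leq R$.
\end{proof}

\subsection{Reduction to finite fields}

\begin{thm}\label{thm:local}
Fix $m$ and $k$.
\begin{enumerate}
\item There is a finite set of finite fields such that every $k$-grid-free member of $\cE_m$ is representable over one of them.
\item There are infinitely many primes $p$ such that every $k$-grid-free member of $\cE_m^0$ is representable over $\F_p$.
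\end{enumerate}
\end{thm}

\begin{proof}
Let $N$, $C$, $D$, $R$ and $\lambda_0$ be as in Proposition \ref{prop:close}. Put $x=x_s-\varphi(\lambda_0)t$ and express the $\ell_j$ in the variables $t,x,y_1,\dots,y_m$. We define the \emph{window} of these data to be the labelled matroid of the forms
\begin{equation}\label{eq:window}
 t,\qquad x-\varphi(\mu)t\quad(\mu\in\Z[\omega],\ |\mu|\leq R),\qquad\ell_1,\ell_2,\dotsc.
\end{equation}
Its size is bounded in terms of $m$ and $k$, so only finitely many windows occur.

Suppose that $(L,\psi)$ is a marked field and that $\ell_j'$ are forms over $L$ in $t,x,y_1,\dots,y_m$ for which the analogous family \eqref{eq:window} represents the same labelled matroid. In this situation we say that $L$ \emph{realizes} the window. We claim that $N$ is then representable over $L$. Indeed, substitute $x=x_s-\psi(\lambda_0)t$ to obtain a decoration $\ell'$ over $L$. If $C\subset F\subset E-D$, then Proposition \ref{prop:close} shows that $W(F)$ is spanned by members of the family \eqref{eq:window}, with the same labels over $K$ and over $L$. By Lemma \ref{lem:rank}, the sets $F\cup Z$ have the same rank in $M_n(K,\ell)$ and in $M_n(L,\ell')$. These ranks determine the minor $N$, which proves the claim.

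For each window that occurs, choose one family \eqref{eq:window} that gives rise to it, over a field $K$ of characteristic zero if possible. Let $A\subset K$ be the subring generated by $\frac13$, by $\varphi(\omega)$, by the entries of the coefficient matrix of \eqref{eq:window} and by the inverses of its nonzero subdeterminants. Every field that receives a ring homomorphism from $A$ realizes the window. Since $A$ is a finitely generated ring, its quotient by a maximal ideal is a finite field. This proves (1).

For (2), take the tensor product over $\Z$ of those finitely many rings $A$ that have characteristic zero. This is a finitely generated ring whose tensor product with $\Q$ is nonzero. By the Nullstellensatz, it maps to $\mathcal O[1/a]$ for the ring of integers $\mathcal O$ of some number field and some integer $a\geq1$. Infinitely many primes $p\nmid a$ split completely in this number field. For each of them, $\F_p$ realizes all windows that occur in characteristic zero.
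\end{proof}

\part{Realization spaces and applications}

\section{Rigidity}\label{sec:rigid}

We use the theorem of Brylawski and Lucas \cite{BrL} that the representation of a binary matroid over a given field, if there is one, is unique up to linear isomorphism and rescaling of the vectors. See also \cite[section 7]{BL}.

\begin{thm}\label{thm:rigid}
The following holds for sufficiently divisible $n$, independently of $K$ and $\ell$. Let $\ell$ be a standard $m$-decoration over a marked field $K$, and suppose that $M=M_n(K,\ell)$ is representable over a field $L$. Then $L$ admits a marking and a standard $m$-decoration $\ell'$ such that $M=M_n(L,\ell')$. In particular, the characteristic of $L$ is not $3$.
\end{thm}

\begin{proof}
Let $(\xi_e)$ be vectors over $L$ that represent $M$. We rescale them freely. For $c\in\{0,1\}$, let $p_c$ be the vector that represents the element $x_s-ct$ of the decoration. In computations over $K$, we write $\omega$ for $\varphi(\omega)$.

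\emph{Step 1: the grid.} The restriction of $M$ to $H$ is the cycle matroid of $H$. So we may assume that there are vectors $d_v$ for $v\in V$, with $d_s=0$ and the others linearly independent, such that $\xi_e=d_v-d_u$ for each edge $e$ of $H$ from $u$ to $v$. In $M$, the edges of $H$ are skew to the decoration. Hence the span of the $d_v$ meets the span of the vectors of the decoration trivially.

\emph{Step 2: the seams.} An edge $e$ from $u$ to $v$ across seam $c$ has the form
\[
 f_e\ =\ (x_v-x_s)-\omega(x_u-x_s)+(1-\omega)(x_s-ct).
\]
For every vertex $z\neq s$, the graph $H-z$ is connected. So $e$ is spanned in $M$ by $H-z$ together with the element $x_s-ct$ if and only if $z\notin\{u,v\}$. Moreover, $e$ is not spanned by $H$. If $u\neq v$, we may therefore assume that
\[
 \xi_e\ =\ d_v-\alpha_ed_u+\beta_ep_c\qquad\text{with }\alpha_e,\beta_e\in L^\times.
\]
If $e$ is the loop, then $\xi_e$ is a combination of $d_{o_c}$ and $p_c$ with nonzero coefficients.

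Let $e$ and $e'$ be consecutive non-loop edges across seam $c$, where $e'$ runs from $u'$ to $v'$. Then $f_{e'}=f_e+(x_{v'}-x_v)-\omega(x_{u'}-x_u)$, so
\[
 \xi_{e'}\ \in\ a\,\xi_e+\gen{d_{v'}-d_v,\ d_{u'}-d_u}
\]
for some $a\in L$. Adding the coefficients of $d_v$ and $d_{v'}$ gives $a=1$. It follows that $\alpha_{e'}=\alpha_e$ and $\beta_{e'}=\beta_e$. We denote the common values along seam $c$ by $\alpha_c$ and $\beta_c$.

Now let $e$ be the seam edge next to the loop at $o=o_c$. In the same way, the vector of the loop lies in $\gen{\xi_e,\ d_v-d_o,\ d_u-d_o}$. It does not involve $d_u$ or $d_v$, so it is a multiple of $(1-\alpha_c)d_o+\beta_cp_c$. In particular, $\alpha_c\neq1$. After rescaling $p_c$ and the vector of the loop, every edge across seam $c$, including the loop, is represented by
\[
 \xi_e\ =\ (d_v+p_c)-\alpha_c(d_u+p_c).
\]

\emph{Step 3: the element $t$.} In $M$, the element $t$ is spanned by the two loops and a path of $H$ from $o_0$ to $o_1$ that avoids $s$. So its vector is $a(d_{o_0}+p_0)+a'(d_{o_1}+p_1)$ plus a combination of differences $d_v-d_u$ with $u,v\neq s$. This vector also lies in $\gen{p_0,p_1}$. Adding the coefficients of all $d_v$ gives $a+a'=0$. So we may assume that the vector is $p_0-p_1$.

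We now rename the independent vectors $p_0-p_1$ and $d_v+p_0$ as $t$ and $x_v$. We extend $t,x_s$ by vectors $y_i$ to a basis of the span of the decoration. Then the decoration is represented by a standard family $\ell'$, the edges of $H$ by $x_v-x_u$, and the edges across seam $c$ by $(x_v-ct)-\alpha_c(x_u-ct)$. The latter are the forms attached to the affine maps $g_c'(z)=c+\alpha_c(z-c)$ of $L$.

\emph{Step 4: the rotations.} For a word $\gamma$, let $g_\gamma$ and $g'_\gamma$ be its images under $\gamma_c\mapsto g_c$ and $\gamma_c\mapsto g_c'$. Take the loop at $o_c$ together with a path from $o_c$ to $s$ with word $\gamma$. Solving their equations along the path, we see that their span meets $\gen{t,x_s}$ in $\gen{x_s-\varphi(g_\gamma(c))t}$ over $K$, and in $\gen{x_s-g'_\gamma(c)t}$ over $L$. Since $x_s-ct$ is an element of the decoration, $g_\gamma(c)=c$ implies $g'_\gamma(c)=c$.

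By Lemma \ref{lem:path}, we may assume that such paths exist for the three pairs
\[
 (\gamma,c)\ =\ (\gamma_0^3,1),\quad(\gamma_1^3,0),\quad((\gamma_1\gamma_0)^3,0).
\]
In each case $g_\gamma$ is the identity. The first two pairs give $\alpha_0^3=\alpha_1^3=1$. As $\alpha_0\neq1$, the characteristic of $L$ is not $3$. If $\alpha_1\neq\alpha_0$, then $\alpha_0\alpha_1=1$ and $g_1'g_0'$ is the translation by $1-\alpha_1$. The third pair would then give $3(1-\alpha_1)=0$, which is false. So $\alpha_0=\alpha_1$, and $\omega\mapsto\alpha_0$ is the required marking.
\end{proof}

\section{Characteristics, universality and antichains}\label{sec:app}

Let $a\in3\Z$, and choose a word whose holonomy is the translation by $a$. By Lemma \ref{lem:path}, for sufficiently divisible $n$ there is a path from $o_0$ to $s$ with this word. Let $F_a$ consist of this path and the loop at $o_0$. Then $F_a$ is centred with $\lambda(F_a)=a$. So Lemma \ref{lem:rank} gives the following statement, over every marked field.
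\begin{equation}\label{eq:test}
 \text{A nonzero form $\ell_j$ is spanned by $F_a$ if and only if $\gen{\ell_j}=\gen{x_s-at}$.}
\end{equation}

\subsection{Characteristics}

\begin{prop}\label{prop:char}
Let $\ell=(t,x_s,x_s-t)$.
\begin{enumerate}
\item Let $r$ be a positive integer. For sufficiently divisible $n$, the matroid $M_n(\Q(\omega),\ell)$ is not representable over any field whose characteristic is a prime factor of $r$.
\item Let $p\neq3$ be a prime, and mark the field $\F_{p^2}$. For sufficiently divisible $n$, the matroid $M_n(\F_{p^2},\ell)$ is representable only in characteristic $p$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that the matroid in question is representable over $L$. By Theorem \ref{thm:rigid}, it equals $M_n(L,\ell)$ for some marking of $L$. We apply \eqref{eq:test} over both fields. In (1), the set $F_{3r}$ does not span $x_s$, so $3r\neq0$ in $L$. In (2), the set $F_{3p}$ spans $x_s$, so $3p=0$ in $L$, while $3\neq0$ in $L$.
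\end{proof}

\subsection{Polynomial equations}

The following lemma is a form of von Staudt's classical construction.

\begin{lemma}\label{lem:staudt}
Let $K$ be a marked field of characteristic zero, and let $A\subset K$ be a finite set that contains $0$ and $1$. Consider $r$ valid identities of the form $a+b=c$ or $ab=c$ with $a,b,c\in A$, and put $m=|A|+1+6r$. Then there is a standard $m$-decoration $\ell$ over $K$ that contains the forms $x_s-at$ for $a\in A$ and has the following property. If a standard decoration $\ell'$ over a field $L$ represents the same labelled matroid as $\ell$, then the form corresponding to $x_s-at$ is proportional to $x_s-a't$ for some $a'\in L$, and the map $a\mapsto a'$ preserves the $r$ identities.
\end{lemma}

\begin{proof}
We begin with $t$ and the forms $x_s-at$. They are distinct points on a line, so the map $a\mapsto a'$ exists and is injective, and $0'=0$ and $1'=1$. The identities $0\cdot b=0$ and $0+0=0$ are thus preserved. To each other identity we attach an invertible affine map $h(z)=\alpha z+\beta$ and a set $B\subset A$ with $h(B)\subset A$:
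\[
 \begin{array}{lll}
 h(z)=az,&B=\{0,1,b\}&\text{for the identity }ab=c,\\
 h(z)=c-z,&B=\{0,a,b,c\}&\text{for the identity }a+b=c.
 \end{array}
\]
With a new variable $y$, we add the forms $q_1=y-x_s$ and $q_2=y-\alpha x_s-\beta t$, and the forms $y-h(z)t$ for $z\in B$.

The projective lines $\gen{t,x_s}$ and $\gen{t,y}$ span a plane. The points $q_1$ and $q_2$ lie in this plane, but on neither line. Projection from $q_2$ sends $x_s-zt$ to $y-h(z)t$, and projection from $q_1$ sends this point to $x_s-h(z)t$. Both projections fix $t$. These incidences are recorded by the matroid, so they also hold over $L$. Composing the two projections over $L$, we obtain an affine map $h'$ of $L$ with $h'(z')=h(z)'$ for all $z\in B$.

For a product, $h'(0)=0$ and $h'(1)=a'$, whence $c'=h'(b')=a'b'$. For a sum, $h'$ exchanges $0$ with $c'$ and $a'$ with $b'$. At least one of these two pairs consists of distinct points, because $K$ has characteristic zero and $(a,b)\neq(0,0)$. So $h'$ has linear part $-1$, and $c'=a'+b'$.
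\end{proof}

\begin{thm}\label{thm:univ}
For every $d$ there is an $m$ with the following property. Suppose that a system of at most $d$ polynomial equations over $\Z$, of degree at most $d$ in $d$ variables, has a solution in a field $K\supset\Q(\omega)$. Then $\cE_m^0$ contains a $K$-representable matroid $M$ such that the system has a solution in every field over which $M$ is representable.
\end{thm}

\begin{proof}
Multiply the equations by $3$, so that all coefficients lie in $3\Z$. Fix a solution in $K$, and evaluate the polynomials at this solution by successive additions and multiplications, starting from its coordinates and the coefficients. This takes a number of steps that is bounded in terms of $d$, and each evaluation ends with the value $0$. Let $A$ consist of $0$, $1$ and all values that appear. Lemma \ref{lem:staudt}, applied to the steps of the evaluation, gives a standard $m$-decoration $\ell$ with $m$ bounded in terms of $d$.

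Choose $n$ so divisible that Theorem \ref{thm:rigid} holds and that $F_a$ exists for every coefficient $a$. Put $M=M_n(K,\ell)$. If $M$ is representable over $L$, then $M=M_n(L,\ell')$ for a standard decoration $\ell'$, and Lemma \ref{lem:staudt} yields a map $a\mapsto a'$ from $A$ to $L$ that preserves every step. By \eqref{eq:test}, this map sends each coefficient to the same integer, viewed in $L$. So it sends the chosen solution to a solution in $L$ of the multiplied equations. As $3\neq0$ in $L$, this solves the original system.
\end{proof}

\subsection{Proofs of the main theorems}

We use the theorem of Geelen, Gerards and Whittle \cite{GGW} that, for a finite field $\F$ and an integer $w$, the $\F$-representable matroids of branch-width at most $w$ are well-quasi-ordered by minors.

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
We may assume that $d\geq2$. Let $m\geq3$ be as in Theorem \ref{thm:univ} and put $\cM=\cE_m^0$. Since $\Q(\omega)=\Q(\sqrt{-3})$, this class has the property stated in Theorem \ref{B}.

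The first assertion of Theorem \ref{A}(1) follows from Theorem \ref{thm:local}(2), and well-quasi-ordering follows from \cite{GGW}. Lines, colines and free spikes have branch-width at most $3$. So those in $\cM$ are all representable over one field $\F_p$ with $p\geq3$. This rules out $U_{2,p+2}$, its dual, and the free spike of rank $p$; for the latter, see \cite[Chapter 1]{GW}.

Theorem \ref{A}(2) is Proposition \ref{prop:char}(1), with $r$ the product of the given primes.

For Theorem \ref{A}(3), apply Theorem \ref{thm:univ} to the equation $z^2=p$ for each prime $p$. We obtain a matroid $M_p\in\cM$ that is representable over $K_p=\Q(\sqrt{-3},\sqrt p)$, and only over fields in which $p$ is a square. If $M_p$ is isomorphic to a minor of $M_q$, then $\sqrt p\in K_q$. The only real quadratic subfield of $K_q$ is $\Q(\sqrt q)$, so $p=q$. Thus the $M_p$ form an infinite antichain.
\end{proof}

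\begin{proof}[Proof of Theorem \ref{C}]
Put $\cM'=\cE_3$. Part (1) follows from Theorem \ref{thm:local}(1), and part (2) is Proposition \ref{prop:char}(2).

By (1) and \cite{GGW}, the members of $\cM'$ of branch-width at most $w$ lie in a finite union of well-quasi-ordered classes. Excluded minors form an antichain, so only finitely many of them occur among these members.

For each prime $p\neq3$, the matroid from (2) is not representable over $\C$. So it has a minor $N_p\in\cM'$ that is an excluded minor for complex representability, and $N_p$ is representable in characteristic $p$. A matroid that is representable in infinitely many characteristics is representable in characteristic zero, cf.\ \cite[section 6.8]{Oxley}, and hence over $\C$. Therefore each isomorphism type occurs only finitely often among the $N_p$. This proves (3).
\end{proof}

\begin{rem}
Every nonzero finitely generated commutative ring maps to a finite field. So Theorem \ref{A}(2) also shows that no finitely generated partial field represents all members of $\cM$. In particular, $\cM$ has no counterpart of the regular, dyadic and sixth-root-of-unity partial fields that appear in \cite{BL2,Whittle}.
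\end{rem}

\end{document}
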